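\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\cutw}{cutw}
\DeclareMathOperator{\trunk}{trunk}
\newcommand{\Prob}{\mathbb{P}}

\title{Structure and enumeration of alternating links\\ of small treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The treewidth of a link is the least treewidth of its diagrams. We prove that alternating diagrams minimise treewidth up to an absolute constant factor. In fact, no triangulation of the link exterior does better. Thus the treewidth of an alternating link, and that of its exterior, can be read off any alternating diagram up to a constant factor. The same argument gives lower bounds for the tunnel number and the bridge number, determines the order of the trunk of polyhedral alternating links, and applies to the state graphs of semi-adequate links. Combining the structural result with map enumeration, we show that almost all prime alternating links with $n$ crossings have treewidth $n^{1/4+o(1)}$.
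\end{abstract}

\noindent{\bf Keywords:} treewidth, alternating links, triangulations, tangles, map enumeration.

\section{Introduction}

Every class of planar graphs defines a class of links, namely those that have a diagram in the class. Ru\'e, Thilikos and Velona~\cite{RTV} determined and counted the links that arise in this way from graphs of treewidth at most two. They are built by connected and disjoint sums from the torus links $T(2,q)$, so they are all alternating (see also~\cite{BBFG}). The same authors asked what happens for larger treewidth. The question has an algorithmic side as well, since many link invariants that are hard in general can be computed efficiently on diagrams of bounded treewidth~\cite{MM,Burton}.

The difficulty is to prove lower bounds, because these must hold for all the diagrams of a link. The first knots of unbounded treewidth were found by de Mesmay, Purcell, Schleimer and Sedgwick~\cite{dMPSS}. Their criterion requires large bridge number and the absence of essential meridional spheres with few punctures, so it says nothing about a link with an essential Conway sphere. Lunel and de Mesmay~\cite{LdM} bounded treewidth from below by representativity, but the representativity of an alternating link is at most two~\cite{Kindred}. For triangulations, Husz\'ar, Spreer and Wagner~\cite{HSW} bounded treewidth from below by Heegaard genus in closed non-Haken manifolds, a class that contains no link exterior.

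This paper determines the treewidth of every alternating link up to a constant factor. We need some notation to state the results. For a link $L$ with exterior $M(L)$, let $\tw(L)$ be the least treewidth of a diagram of $L$, and let $\tw(M(L))$ be the least treewidth of the dual graph of a triangulation of $M(L)$. We write $a\lesssim b$ if $a\le C(b+1)$ for an absolute constant $C$, and $a\asymp b$ if $a\lesssim b$ and $b\lesssim a$.

Our main result (Theorem~\ref{main}) is that every connected alternating diagram $D$ of a link $L$ satisfies
\[
\tw(D)\;\asymp\;\tw(L)\;\asymp\;\tw(M(L)).
\]
This is an analogue for treewidth of Tait's conjecture, proved by Kauffman, Murasugi and Thistlethwaite, that reduced alternating diagrams minimise the number of crossings (see~\cite[Chapter 5]{Lickorish}). Informally, a large grid minor in an alternating diagram cannot be removed by any isotopy. Since the treewidth of a planar graph can be approximated within a constant factor in polynomial time~\cite{ST}, so can $\tw(L)$ and $\tw(M(L))$, given an alternating diagram.

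The proof has three further consequences. The tunnel number and the bridge number of an alternating link are $\gtrsim\tw(D)$ (Corollary~\ref{tunnel}). If the Tait graph of $D$ is 3-connected, the trunk of $L$ is comparable to the cutwidth of $D$ (Theorem~\ref{trunk}). For a semi-adequate diagram, and in particular for a positive one, the treewidth of the state graph is $\lesssim\tw(M(L))$ (Theorem~\ref{adequate}).

Our last result is enumerative. Let $L_n$ be chosen uniformly among the prime alternating link-types with crossing number $n$. For every $\varepsilon>0$ and every function $\omega(n)\to\infty$, we have
\[
n^{1/4}/\omega(n)\;\le\;\tw(L_n)\;\le\;n^{1/4+\varepsilon}
\]
with probability tending to one (Theorem~\ref{typical}). For comparison, the largest treewidth of a link with $n$ crossings is of order $n^{1/2}$.

The strategy is to assign a set of crossings of $D$ to each tetrahedron of an arbitrary triangulation. The sets add up, modulo 2, to the set of all crossings, and a collection of tetrahedra with small boundary receives a set of crossings with small boundary. A tree-like decomposition of the triangulation is then incompatible with a tangle of large order in $D$.

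Several ingredients come from earlier work. Tangles are due to Robertson and Seymour~\cite{RS10}, and were brought to knot theory in~\cite{LdM}. The description of the universal cover that we use goes back to Aumann~\cite{Aumann} and Menasco~\cite{Menasco}. Lemma~\ref{triples} is a form of Kneser's principle that a simplex cut along a surface has few non-product pieces, which underlies the volume bounds of Agol and Lackenby~\cite{Agol,Lackenby}. Summing a local expression over the vertices of a tree-like complex is a standard way to construct bounded cocycles~\cite{MS,CFI}. The argument as a whole was guided by the sweepouts of bounded area in~\cite{BCW}, although it uses no hyperbolic geometry.

\paragraph{Structure of the paper.} Section~\ref{prelim} collects definitions and the results that we quote. In Section~\ref{structure} we study the universal cover of a manifold with a checkerboard decomposition. In Section~\ref{transfer} we use it to transfer separations from triangulations to diagrams. Section~\ref{links} contains the structural results on links and Section~\ref{enum} the enumeration. Section~\ref{open} lists some open problems.

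\section{Preliminaries}\label{prelim}

\subsection{Graph-theoretic preliminaries}

Graphs may have loops and multiple edges. Sets of vertices and sets of edges are added modulo 2, so $+$ denotes symmetric difference. For a graph $G=(V,E)$ and $X\subseteq V$, let $\delta X$ be the set of edges with exactly one end in $X$. The map $\delta$ is additive. If $G$ is connected, then $\delta X=\emptyset$ only for $X=\emptyset$ and $X=V$.

A \emph{carving} of $G$ is a tree whose leaves are the vertices of $G$ and whose other nodes have degree three. Each edge of the tree splits $V$ into two sets $X$ and $V\setminus X$, and the \emph{width} of the carving is the largest value of $|\delta X|$ obtained in this way. The \emph{carving width} $\cw(G)$ is the least width of a carving. The \emph{cutwidth} $\cutw(G)$ is the least $k$ such that $V$ has an ordering in which every initial segment $X$ satisfies $|\delta X|\le k$. We use the following facts about these parameters and the treewidth $\tw(G)$.

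\begin{enumerate}[label=(G\arabic*)]
\item If $G$ has maximum degree at most four, then $\tw(G)\asymp\cw(G)\lesssim\cutw(G)$~\cite{Bienstock}.
\item If $G$ is a 2-connected plane graph with medial graph $D$, then $\tw(G)\asymp\cw(D)$. Moreover, $D$ has a carving of least width in which both sides of every split induce connected subgraphs~\cite{RS10,ST}.
\item A connected planar graph of diameter $d$ has treewidth at most $3d+1$~\cite{RS3}.
\end{enumerate}

\begin{theorem}[\cite{RS10}, see also~\cite{GGRW}]\label{tangle}
Let $G=(V,E)$ have maximum degree at most four and carving width $k>4$. Then there is a family $\mathcal S$ of sets $X\subseteq V$ with $|\delta X|<k$ such that:
\begin{enumerate}
\item if $|\delta X|<k$, then $X\in\mathcal S$ or $V\setminus X\in\mathcal S$;
\item $V$ is not the union of three members of $\mathcal S$, not necessarily distinct;
\item every singleton belongs to $\mathcal S$.
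\end{enumerate}
\end{theorem}

Such a family is a \emph{tangle of order $k$}. Clearly $V\notin\mathcal S$. Since $X$, $Y$ and the complement of $X+Y$ cover $V$, we also have
\begin{equation}\label{closed}
X,Y\in\mathcal S\ \text{ and }\ |\delta(X+Y)|<k\quad\Longrightarrow\quad X+Y\in\mathcal S.
\end{equation}

For cutwidth we use the monotonicity argument of Bienstock and Seymour~\cite{BS}.

\begin{lemma}\label{monotone}
Let $\emptyset=X_0,X_1,\dots,X_m=V$ satisfy $|X_i\setminus X_{i-1}|\le1$ and $|\delta X_i|\le k$ for all $i$. Then $\cutw(G)\le k$.
\end{lemma}
\begin{proof}
Choose such a sequence minimising first $\sum|\delta X_i|$ and then $\sum|X_i|$. Suppose that $X_{i-1}\not\subseteq X_i$. If $|\delta(X_{i-1}\cup X_i)|<|\delta X_i|$, replace $X_i$ by this union. Otherwise submodularity gives $|\delta(X_{i-1}\cap X_i)|\le|\delta X_{i-1}|$, and we replace $X_{i-1}$ by this intersection. Both cases contradict minimality. So the sets are nested, and they give the required ordering.
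\end{proof}

\subsection{Preliminaries for links and triangulations}

We regard a diagram as a 4-regular graph on the sphere with crossing information. Its regions are coloured black and white, and it is the medial graph of its \emph{Tait graph}, whose vertices are the black regions. Every link considered below has a connected alternating or semi-adequate diagram. Such a link is non-split~\cite{Ozawa11}, so all its diagrams are connected.

A \emph{triangulation} of a compact 3-manifold $N$ is a presentation of $N$ as a finite set of tetrahedra with some faces glued in pairs. Its \emph{dual graph} has a vertex for each tetrahedron and an edge for each gluing. We let $\tw(N)$ and $\cutw(N)$ be the least treewidth and the least cutwidth of such a graph. Two barycentric subdivisions make any triangulation simplicial, and they increase these widths by at most a constant factor.

The following observation is well known.

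\begin{lemma}\label{upper}
If $D$ is a connected diagram of $L$, then $\tw(M(L))\lesssim\tw(D)$ and $\cutw(M(L))\lesssim\cutw(D)$.
\end{lemma}
\begin{proof}
We may assume that $D$ has a crossing. The dual map cuts the sphere into quadrilaterals, one around each crossing. Their suspensions cut $\mathbb S^3$ into balls. Removing a neighbourhood of $L$ turns each ball into a copy of one fixed block with four annular sides. Triangulate this block so that the four sides carry the same triangulation, invariant under the reflection used in the gluing. The blocks are then glued according to the edges of $D$. Replacing each vertex of $D$ by the tetrahedra of its block changes the width of a carving, or of an ordering, by at most a constant factor.
\end{proof}

\paragraph{Checkerboard decompositions.}
A connected 4-regular plane graph $D$ is \emph{prime} if it has at least two vertices and its dual $D^*$ has no multiple edges. Then $D^*$ is a simple bipartite graph whose faces are bounded by 4-cycles. We call $D$ \emph{polyhedral} if it is the medial graph of a 3-connected plane graph. In that case every 4-cycle of $D^*$ bounds a face.

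For prime $D$, the \emph{polyhedron} $P(D)$ is a ball with $D$ drawn on its boundary and each vertex replaced by a small \emph{square}. What remains of the closed regions of $D$ are the black and white \emph{faces}. We identify faces with vertices of $D^*$. Two distinct faces meet only if they are adjacent in $D^*$, and then they meet in exactly one edge. The four sides of a square lie on four distinct faces.

\begin{definition}
A \emph{checkerboard decomposition} of a compact connected 3-manifold $M$ consists of a properly embedded surface $F$ and a presentation of the manifold $H$, obtained by cutting $M$ along $F$, as a finite union of polyhedra $P(D_i)$. The white faces are glued in pairs, edges to edges and sides of squares to sides of squares. The black faces form the part of $\partial H$ that comes from $F$, and the squares form the part that comes from $\partial M$.
\end{definition}

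\begin{theorem}[\cite{Menasco}, see also~\cite{Lackenby}]\label{menasco}
If $D$ is a prime alternating diagram of $L$, then $M(L)$ has a checkerboard decomposition into two copies of $P(D)$. The surface $F$ is the black checkerboard surface.
\end{theorem}

Smoothing every crossing of a diagram in the $A$ direction gives a set of circles. The \emph{state graph} $G_A$ has these circles as vertices and the crossings as edges. The diagram is \emph{$A$-adequate} if $G_A$ has no loops, and \emph{semi-adequate} if it or its mirror image is $A$-adequate.

\begin{theorem}[{\cite[Chapters 2 and 3]{FKP}}]\label{fkp}
If $L$ has a connected reduced $A$-adequate diagram, then $M(L)$ has a checkerboard decomposition whose polyhedra include those of the medial graphs of the blocks of $G_A$.
\end{theorem}

In the language of~\cite{FKP}, this is the prime polyhedral decomposition of the complement of the all-$A$ state surface, with its ideal vertices truncated. Our primeness condition is the absence of normal bigons. The blocks of $G_A$ give the lower polyhedra, because the state circles and non-prime arcs that separate these polyhedra split $G_A$ at its cut-vertices.

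\subsection{Tools from map enumeration}

The following results are needed only in Section~\ref{enum}. There, and in (E2), an \emph{alternating tangle} is a prime alternating tangle with four ends, in the sense of knot theory.

\begin{enumerate}[label=(E\arabic*)]
\item The number $q_m$ of rooted 3-connected planar maps with $m$ edges is $\Theta(4^mm^{-5/2})$~\cite{Tutte}. Almost all unrooted ones have no non-trivial automorphism~\cite{BW}.

\item Let $a_n$ be the number of alternating tangle types with $n$ crossings, let $W(z)=\sum a_nz^n$, and let $\lambda=(101+\sqrt{21001})/40$. Then $a_n\sim c\,n^{-5/2}\lambda^n$ for some $c>0$, and $W(1/\lambda)=1/4$. There are at least $a_{n-1}/(16n)$ prime alternating links with $n$ crossings~\cite{SuT}.

\item The \emph{core} of a rooted planar map is the 3-connected component containing the root edge, if there is one. In a uniform rooted map with $N$ edges, the core is uniform given its size. For every $K$ there is $c>0$ such that, for large $N$ and $|m-N/9|\le KN^{2/3}$, the core has $m$ edges with probability at least $cN^{-2/3}$. This is the local limit law of~\cite{BFSS}, applied first to the 2-connected core and then to the 3-connected core.

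\item Let $k=o(N^{1/4})$ and $\eta>0$. With probability tending to one, a uniform rooted quadrangulation with $N$ faces has no simple cycle of length at most $k$ such that the vertex sets on both sides have diameter at least $\eta N^{1/4}$~\cite{LGP}. The distance between two uniform vertices, divided by $N^{1/4}$, converges in law to a positive random variable~\cite{LGM}.

\item For every $\varepsilon>0$ there is $c>0$ such that a uniform rooted 3-connected planar map with $m$ edges has diameter greater than $m^{1/4+\varepsilon}$ with probability $O(\exp(-m^c))$~\cite{CFGN}.
\end{enumerate}

\section{Structure of checkerboard decompositions}\label{structure}

Fix a checkerboard decomposition of $M$, with surface $F$ and cut manifold $H$. Let $\widetilde M$ be the universal cover of $M$. We call the lifts of the polyhedra \emph{cells} and the components of the preimage of $F$ \emph{sheets}. The sheets cut $\widetilde M$ into closed pieces, which we call \emph{chambers}. Every sheet separates $\widetilde M$, since $\widetilde M$ is simply connected. Hence the chambers and the sheets are the vertices and the edges of a tree. Our first lemma gives a second tree inside each chamber.

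\begin{lemma}\label{chambers}
The cells of a chamber $C$, joined along their white faces, form a tree. If $S$ is a sheet bounding $C$, then the cells of $C$ that meet $S$ form a subtree $T(S)$. Each cell of $T(S)$ meets $S$ in a single black face $b$. A white face of this cell leads to another cell of $T(S)$ if and only if it is adjacent to $b$.
\end{lemma}
\begin{proof}
Each component of $H$ is a union of balls glued along disjoint discs, so its universal cover is a tree of polyhedra. Let $S$ be a component of the union of the black faces in this cover. Form a graph $\Gamma_S$ whose vertices are the faces in $S$ and whose edges are the edges along which they are glued.

There is a natural map from $\Gamma_S$ to the tree of polyhedra. It is locally injective, because distinct edges of a black face lie on distinct white faces. A locally injective map from a connected graph to a tree is injective. So $\Gamma_S$ is a subtree, and all the assertions hold in the universal cover of each component of $H$.

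It also follows that $S$ is simply connected. Thus every component of the black part of $\partial H$ is $\pi_1$-injective in $H$. By van Kampen's theorem and the normal form theorem for graphs of groups, every component of $H$ is $\pi_1$-injective in $M$. The chambers are therefore copies of the universal covers just described.
\end{proof}

Now fix one polyhedron $P=P(D)$ of the decomposition. \emph{From now on, $v$ always denotes a lift of $P$}, and its faces are identified with the vertices of $D^*$. We label every other cell by the face of $v$ behind which it lies.

\begin{definition}
Let $C$ be the chamber of $v$, and let $u\ne v$ be a cell. The \emph{label} $\ell_v(u)$ is the following face of $v$.
\begin{itemize}
\item If $u$ belongs to $C$, it is the white face that leads towards $u$.
\item If $u$ lies beyond the sheet $S$ of $C$ and $v\in T(S)$, it is the black face $v\cap S$.
\item If $u$ lies beyond the sheet $S$ of $C$ and $v\notin T(S)$, it is the white face that leads towards $T(S)$.
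\end{itemize}
\end{definition}

We extend the labels to points. For every $p\in\widetilde M$ choose a \emph{home cell} $h(p)$ that contains $p$. If $h(p)\neq v$, put $\ell_v(p)=\ell_v(h(p))$. If $h(p)=v$, let $\ell_v(p)$ be a face containing $p$, when there is one. If $p$ lies in the interior of a square of $v$, take a face that meets this square. If $p$ lies in the interior of $v$, take any face. The deck group acts freely on the cells, so we can and do make all these choices invariant under it.

A set of faces is \emph{flat} if there is a face $e$ such that every member of the set is equal or adjacent to $e$. The next three lemmata show that non-flat triples of labels are rare.

\begin{lemma}\label{cells}
If $p$ lies on a face of $v$, then $\ell_v(p)$ is a face containing $p$. For every cell $u\ne v$, the labels of the points of $u$ form a flat set.
\end{lemma}
\begin{proof}
Let $C$ be the chamber of $v$. Suppose that a point $p\in v$ also lies in a cell $u\neq v$. Then either $u$ is glued to $v$ along a white face containing $p$, or $u$ lies beyond the sheet containing $p$. In both cases $\ell_v(u)$ contains $p$. This proves the first assertion.

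For the second, we show that $\ell_v(p)$ is equal or adjacent to $\ell_v(u)$ for every $p\in u$. If $p\in v$, both faces contain $p$. If $p\notin C$, all the cells containing $p$ lie beyond the same sheet of $C$ and have the same label.

Finally, let $p\in C\setminus v$. The one or two cells of $C$ that contain $p$ have the same white label $w$. Any other cell containing $p$ lies beyond the sheet $S$ through $p$, and $T(S)$ contains a cell with label $w$. By Lemma~\ref{chambers}, the label of the cells beyond $S$ is $w$ if $v\notin T(S)$, and is adjacent to $w$ if $v\in T(S)$.
\end{proof}

\begin{lemma}\label{boundary}
The labels of any three points in the same component $\Pi$ of $\partial\widetilde M$ form a flat set.
\end{lemma}
\begin{proof}
The sheets cut $\Pi$ into strips, each made of squares glued along their white sides. The two white faces at a square are distinct, so a strip follows a bi-infinite line in the tree of cells of its chamber. The two black faces at a square are distinct too. By Lemma~\ref{chambers}, the two sides of a strip therefore lie in distinct sheets. Hence the successive strips of $\Pi$ follow a path without backtracking in the tree of chambers, and $\Pi$ meets each chamber in at most one strip.

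Let $C$ be the chamber of $v$. If $\Pi$ misses $C$, then all its points have the same label. Otherwise $\Pi\cap C$ is a strip, which follows a line $\Lambda$ of cells and has its sides in two sheets $S_1,S_2$. We have $\Lambda\subseteq T(S_1)\cap T(S_2)$. The home cell of a point of $\Pi$ lies on $\Lambda$, or beyond $S_1$, or beyond $S_2$.

If $v\in\Lambda$, all the labels are among the four faces around the square $v\cap\Pi$. These form a 4-cycle of $D^*$, so any three of them are flat. If $v\notin\Lambda$, let $w$ be the white face that leads towards $\Lambda$. The cells of $\Lambda$ have label $w$. The cells beyond $S_i$ have label $w$ if $v\notin T(S_i)$, and a label adjacent to $w$ if $v\in T(S_i)$.
\end{proof}

\begin{lemma}\label{triples}
For any $p_1,p_2,p_3\in\widetilde M$, there are at most $14$ lifts $v$ of $P$ for which the labels $\ell_v(p_1),\ell_v(p_2),\ell_v(p_3)$ are pairwise distinct and not flat.
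\end{lemma}
\begin{proof}
Call such a lift \emph{exceptional}. Let $C$ be the median, in the tree of chambers, of the chambers of the three home cells. Seen from any other chamber, two of the home cells lie beyond the same sheet and have the same label. So every exceptional lift belongs to $C$.

Define subtrees $T_1,T_2,T_3$ of the tree of cells of $C$ as follows. If $h(p_i)$ belongs to $C$, let $T_i=\{h(p_i)\}$. If $h(p_i)$ lies beyond the sheet $S$, let $T_i=T(S)$. At most three exceptional lifts are home cells. For any other $v$ in $C$ there are two possibilities for each $i$. If $v\notin T_i$, the label of $p_i$ is the white face $w_i$ that leads towards $T_i$. If $v\in T_i$, the label is a black face $b_i$, adjacent to every white face of $v$ that leads to a cell of $T_i$. We count according to the subtrees that contain $v$.

\begin{enumerate}
\item \emph{None of them contains $v$.} The faces $w_1,w_2,w_3$ are distinct, so $v$ is the median of any three cells chosen from $T_1,T_2,T_3$. There is at most one such $v$.

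\item \emph{Only $T_1$ contains $v$.} Since $w_2\ne w_3$, the subtrees $T_2,T_3$ are disjoint and $v$ lies on the shortest path between them. This path meets $T_1$ in a subpath. Unless $v$ is an end of the subpath, both $w_2$ and $w_3$ are adjacent to $b_1$, and the triple is flat. So there are at most two such $v$.

\item \emph{Only $T_1$ and $T_2$ contain $v$.} Fix a cell $u\in T_3$. Unless $v$ is the cell of $T_1\cap T_2$ nearest to $u$, the face $w_3$ leads to a cell of $T_1\cap T_2$. It is then adjacent to $b_1$ and $b_2$, and the triple is flat. So there is at most one such $v$.

\item \emph{All three contain $v$.} If $T_1\cap T_2\cap T_3$ has more than one cell, some white face of $v$ is adjacent to $b_1,b_2$ and $b_3$. So there is at most one such $v$.
\end{enumerate}

The second and third cases each occur in three ways. The total is at most $3+1+6+3+1=14$.
\end{proof}

\section{The transfer argument}\label{transfer}

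We keep the notation of Section~\ref{structure}. Write $D=(V,E)$, and identify $E$ with the edge set of $D^*$. Every 4-cycle of $D^*$ equals $\delta X$ for two complementary sets $X\subseteq V$. Suppose that one of the two has been declared \emph{small}, for each 4-cycle. We call this choice \emph{admissible} if all singletons are small and $V$ is not a sum of 13 or fewer small sets. Until the end of Proposition~\ref{key}, we assume that an admissible choice is given.

\subsection{A cocycle with values in sets of crossings}

For each pair of faces $f,g$ at distance one or two in $D^*$, fix a shortest path between them, and let $\pi(f,g)=\pi(g,f)\subseteq E$ be its edge set. For all other pairs, including $f=g$, put $\pi(f,g)=\emptyset$. Let
\[
z(f,g,h)=\pi(f,g)+\pi(g,h)+\pi(h,f).
\]
Suppose that $f,g,h$ are all equal or adjacent to $e$. Then
\[
z(f,g,h)=z(e,f,g)+z(e,g,h)+z(e,h,f),
\]
and each term on the right is empty or a 4-cycle. Hence $z(f,g,h)=\delta X$, where $X$ is a sum of at most three small sets. By admissibility the complement of $X$ is not such a sum, so $X$ does not depend on $e$. We define $s(f,g,h)\subseteq V$ and $t(f,g,h)\subseteq E$ by
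\[
\bigl(s(f,g,h),\,t(f,g,h)\bigr)=
\begin{cases}
(X,\ \emptyset)&\text{if }\{f,g,h\}\text{ is flat},\\
(\emptyset,\ z(f,g,h))&\text{otherwise.}
\end{cases}
\]
Both functions are symmetric, and both vanish when two arguments coincide. In all cases $z=\delta s+t$ and $|t|\le6$.

For four faces, let $x(f_0,f_1,f_2,f_3)\subseteq V$ be the sum of $s$ over the four triples obtained by omitting one argument. The sum of $z$ over these triples is empty, since every pair occurs twice. Consequently:
\begin{enumerate}[label=(\alph*)]
\item $\delta x$ is the sum of $t$ over the four triples;
\item $x$ is a sum of at most 12 small sets;
\item if $t$ vanishes on the four triples, then $x=\emptyset$.
\end{enumerate}
Indeed, in the situation of (c), property (a) gives $x\in\{\emptyset,V\}$, and (b) excludes $V$.

We now sum over the lifts of $P$. For a singular triangle or tetrahedron $\sigma$ in $M$, choose a lift to $\widetilde M$, with vertices $p_0,p_1,\dots$. Put, respectively,
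\[
\tau(\sigma)=\sum_v t\bigl(\ell_v(p_0),\ell_v(p_1),\ell_v(p_2)\bigr)\subseteq E,
\qquad
\chi(\sigma)=\sum_v x\bigl(\ell_v(p_0),\dots,\ell_v(p_3)\bigr)\subseteq V.
\]

\begin{lemma}\label{cocycle}
These sums are finite and do not depend on the lift of $\sigma$. Moreover:
\begin{enumerate}
\item $|\tau(\sigma)|\le84$ for every triangle $\sigma$;
\item $\chi(\sigma)$ is a sum of at most $672$ small sets, and $\delta\chi(\sigma)=\tau(\partial\sigma)$, for every tetrahedron $\sigma$;
\item $\tau$ and $\chi$ vanish on simplices contained in $\partial M$;
\item $\chi$ vanishes on the boundary of every singular 4-simplex.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{triples}, the sum defining $\tau$ has at most 14 non-empty terms, each of size at most 6. By (c), the sum defining $\chi$ has at most $4\cdot14=56$ non-empty terms. Neither sum depends on the lift, because the labels are invariant under deck transformations. Together with (a) and (b), this proves the first two items. The third follows from Lemma~\ref{boundary} and (c). For the fourth, every triangle of a 4-simplex lies in exactly two of its tetrahedra, so the contribution of each $v$ cancels.
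\end{proof}

Thus $\chi$ is a relative cocycle. Its value on a 3-cycle of $(M,\partial M)$ with coefficients modulo 2 depends only on the homology class of the cycle.

\begin{lemma}\label{total}
The value of $\chi$ on the fundamental class of $(M,\partial M)$ is $V$.
\end{lemma}
\begin{proof}
Choose a simplicial triangulation of $M$ in whose lift all cells, faces and squares are subcomplexes. Take it so fine that a triangle contained in a face of a cell meets at most one other face of that cell. Fix a lift $v$ of $P$. By invariance, the value that we want is the sum of $x(\ell_v(p_0),\dots,\ell_v(p_3))$ over all the tetrahedra $p_0p_1p_2p_3$ of $\widetilde M$.

By Lemma~\ref{cells} and (c), the tetrahedra outside $v$ contribute nothing. In the sum over the tetrahedra inside $v$, the interior triangles cancel. What remains is the sum of $s$ over the labelled triangles of $\partial v$.

By Lemma~\ref{cells}, a triangle in a face of $v$ carries at most two distinct labels, so it contributes nothing. Consider the square that replaces a vertex $y\in V$, and let $Y$ be the sum of $s$ over its triangles. All labels in the square are among the four faces around $y$. So every triple is flat, only four triples of distinct labels can occur, and $Y$ is a sum of at most 12 small sets. Furthermore, $\delta Y$ is the sum of $z$ over these triangles, which equals the sum of $\pi$ over the edges of the boundary of the square. Along this boundary the labels run once around the four faces. Therefore $\delta Y=\delta\{y\}$.

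It follows that $Y+\{y\}$ is $\emptyset$ or $V$. It is a sum of at most 13 small sets, so $Y=\{y\}$. Summing over all squares gives $V$.
\end{proof}

\subsection{From tetrahedra to crossings}

We say that a compact connected 3-manifold $N$ \emph{dominates} $M$ if there is a map $(N,\partial N)\to(M,\partial M)$ of degree one modulo 2. For a set $A$ of tetrahedra of a triangulation, $\delta A$ is taken in the dual graph.

\begin{proposition}\label{key}
Let $N$ dominate $M$, and let $\mathcal T$ be the set of tetrahedra of a simplicial triangulation of $N$. There is an additive map $\Phi$ from subsets of $\mathcal T$ to subsets of $V$ such that:
\begin{enumerate}
\item $\Phi(\mathcal T)=V$;
\item $|\delta\Phi(A)|\le84\,|\delta A|$ for every $A\subseteq\mathcal T$;
\item $\Phi(\{\Delta\})$ is a sum of at most $672$ small sets, for every $\Delta\in\mathcal T$.
\end{enumerate}
\end{proposition}
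\begin{proof}
Let $\varphi$ be the dominating map. Order the vertices of the triangulation, so that its simplices become singular simplices, and put $\Phi(A)=\sum_{\Delta\in A}\chi(\varphi\circ\Delta)$. The first item is Lemma~\ref{total}, and the third is part of Lemma~\ref{cocycle}. By the same lemma, $\delta\Phi(A)$ is the sum of $\tau(\varphi\circ\sigma)$ over the triangles $\sigma$ that belong to exactly one tetrahedron of $A$. Those in $\partial N$ contribute nothing. The others correspond to the edges of $\delta A$, and each contributes at most 84 edges.
\end{proof}

\begin{theorem}\label{general}
Let $P(D)$ be a polyhedron in a checkerboard decomposition of $M$, and let $N$ dominate $M$. Then $\tw(D)\lesssim\tw(N)$. If $D$ is polyhedral, then also $\cutw(D)\lesssim\cutw(N)$.
\end{theorem}
\begin{proof}
Consider a simplicial triangulation $\mathcal T$ of $N$ whose dual graph has a carving of width $w$. By (G1), it suffices to prove that
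\[
\cw(D)\le\max\{84w,\,2688\}.
\]
Suppose that $k=\cw(D)$ is larger, and let $\mathcal S$ be a tangle of order $k$ in $D$. Declare a side of a 4-cycle to be small if it belongs to $\mathcal S$. Since $4\cdot672<k$, repeated use of~\eqref{closed} shows that every sum of at most 672 small sets belongs to $\mathcal S$. In particular the choice is admissible. So Proposition~\ref{key} applies, and $\Phi(\{\Delta\})\in\mathcal S$ for every tetrahedron $\Delta$.

Root the carving at the midpoint of an edge. Let $A$ be the set of leaves below an internal node, and let $A_1,A_2$ be the sets below its two children. Then $\Phi(A)=\Phi(A_1)+\Phi(A_2)$ and $|\delta\Phi(A)|\le84w<k$. By~\eqref{closed} and induction, $\Phi(A)\in\mathcal S$ at every node. At the root this gives $V\in\mathcal S$, a contradiction.

Now let $D$ be polyhedral. We may assume that $|V|>13$. Then declaring exactly the singletons to be small is admissible. Take an ordering of $\mathcal T$ of width $w$, and apply $\Phi$ to its initial segments. This gives a sequence of sets from $\emptyset$ to $V$, each with boundary of size at most $84w$, in which consecutive sets differ in at most 672 vertices. Pass from each set to the next by changing one vertex at a time. Lemma~\ref{monotone} gives $\cutw(D)\le84w+2688$.
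\end{proof}

\section{Treewidth of alternating links}\label{links}

\begin{theorem}\label{main}
Let $D$ be a connected alternating diagram of a link $L$. Then
\[
\tw(D)\asymp\tw(L)\asymp\tw(M(L)).
\]
\end{theorem}
\begin{proof}
Lemma~\ref{upper} gives $\tw(M(L))\lesssim\tw(L)\le\tw(D)$. It remains to prove that $\tw(D)\lesssim\tw(M(L))$, and we may assume that $\tw(D)>2$. If $D$ is prime, this follows from Theorems~\ref{menasco} and~\ref{general}.

Otherwise $D$ has an edge-cut of size two. It is then obtained from two smaller connected alternating diagrams $D_1,D_2$ by replacing edges $x_1y_1$ and $x_2y_2$ with $x_1x_2$ and $y_1y_2$. Tree decompositions of $D_1$ and $D_2$ can be joined through the bags $\{x_1,y_1,x_2\}$ and $\{y_1,x_2,y_2\}$. Hence one of the two diagrams, say $D_1$, has treewidth at least $\tw(D)$.

The corresponding links satisfy $L=L_1\#L_2$. So $M(L)$ is the union of $M(L_1)$ and $M(L_2)$ along a meridional annulus $R$ in their boundaries. The linking number with $L_2$ defines a map from $M(L_2)$ to the circle whose restriction to $R$ is a homotopy equivalence. Thus $M(L_2)$ retracts onto $R$. This retraction, together with the identity on $M(L_1)$, shows that $M(L)$ dominates $M(L_1)$.

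Repeating this step, we reach a prime alternating diagram $D'$ with $\tw(D')\ge\tw(D)$, whose link exterior is dominated by $M(L)$. Theorems~\ref{menasco} and~\ref{general} finish the proof.
\end{proof}

\begin{corollary}\label{tunnel}
Let $D$ be a connected alternating diagram of a link $L$, with tunnel number $t(L)$ and bridge number $b(L)$. Then $\tw(D)\lesssim t(L)<b(L)$.
\end{corollary}
\begin{proof}
The second inequality is classical. For the first we use a layered triangulation, as in~\cite{HS}. The exterior has a Heegaard splitting of genus $g=t(L)+1$. Triangulate each of its two sides with $O(g)$ tetrahedra, with the same number of vertices on the splitting surface. The two triangulations of this surface are related, up to isotopy, by a sequence of edge flips~\cite{Hatcher}. Each flip is realised by attaching one tetrahedron. Ordering the tetrahedra from one side to the other gives cutwidth $O(g)$. Now apply (G1) and Theorem~\ref{main}.
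\end{proof}

For example, consider the closure of the alternating braid $(\sigma_1\sigma_2^{-1}\sigma_3\cdots\sigma_{p-1}^{\pm1})^q$ with $q\ge p$. Its diagram contains a square grid whose side is of order $p$, and its bridge number is at most $p$. So its treewidth, tunnel number and bridge number all have order $p$.

The \emph{trunk} of a link~\cite{Ozawa10} is the minimum, over its positions in $\mathbb R^3$ for which the height is a Morse function, of the largest number of points in which it meets a horizontal plane.

\begin{theorem}\label{trunk}
If $D$ is a polyhedral alternating diagram of $L$, then
\[
\cutw(D)\asymp\trunk(L)\asymp\cutw(M(L)).
\]
\end{theorem}
\begin{proof}
Theorems~\ref{menasco} and~\ref{general} give $\cutw(D)\lesssim\cutw(M(L))$.

Next, take a position of $L$ that realises the trunk, project it along a generic horizontal direction, and order the crossings by height. The resulting diagram has cutwidth at most $\trunk(L)$. By Lemma~\ref{upper}, $\cutw(M(L))\lesssim\trunk(L)$.

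Finally, draw $D$ in a horizontal plane and take an optimal ordering of its crossings. Raise the $i$-th crossing to height $i$, keeping the overpass slightly above the underpass, and make the height monotone along every edge. This is a position of $L$, and it shows that $\trunk(L)\lesssim\cutw(D)$.
\end{proof}

\begin{theorem}\label{adequate}
If $L$ has a connected reduced $A$-adequate diagram with state graph $G_A$, then
\[
\tw(G_A)\lesssim\tw(M(L))\lesssim\tw(L).
\]
In particular, this holds for the Seifert graph of a connected reduced positive diagram.
\end{theorem}
\begin{proof}
The treewidth of $G_A$ is attained on one of its blocks. By (G1) and (G2), it is comparable to the treewidth of the medial graph of that block. Apply Theorems~\ref{fkp} and~\ref{general}, and Lemma~\ref{upper}. The Seifert graph of a positive diagram is bipartite, hence loopless, and it is the state graph of the diagram or of its mirror image.
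\end{proof}

\section{Enumeration of alternating links of small treewidth}\label{enum}

Let $\mathcal A_n$ be the set of prime alternating link-types with crossing number $n$. By (E2),
\begin{equation}\label{lowerA}
|\mathcal A_n|=\Omega(\lambda^nn^{-7/2}).
\end{equation}
For every $L\in\mathcal A_n$ fix a reduced alternating diagram. It has $n$ crossings, and its Tait graph $G_L$ is 2-connected. Theorem~\ref{main}, (G1) and (G2) give $\tw(L)\asymp\tw(G_L)$.

Tutte's decomposition splits $G_L$, in a tree-like way, into 3-connected components, cycles and bundles of parallel edges. If $\tw(G_L)>2$, it equals the largest treewidth of a 3-connected component. Given any 3-connected component, the diagram is obtained from its medial graph by substituting an alternating tangle for each vertex.

Let $\xi,\xi_1,\xi_2,\dots$ be independent random variables with $\Prob(\xi=j)=4a_j\lambda^{-j}$, and let $S_m=\xi_1+\dots+\xi_m$. By (E2) this is a probability distribution. It is aperiodic, it has a finite mean $\mu$, and it lies in the normal domain of attraction of a stable law of index $3/2$.

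Consider a class of unrooted 3-connected maps, $b_m$ of which have $m$ edges. The number of links $L\in\mathcal A_n$ for which $G_L$ has a component in this class is at most
\begin{equation}\label{count}
2\sum_m b_m\,[z^n]W(z)^m=2\lambda^n\sum_m b_m4^{-m}\,\Prob(S_m=n),
\end{equation}
where the factor 2 accounts for mirror images. A restriction on the sizes of the substituted tangles becomes the same restriction on $\xi_1,\dots,\xi_m$.

\begin{lemma}\label{window}
Let $k=o(n^{1/4})$, and let $\beta_m$ be the proportion of rooted 3-connected maps with $m$ edges that have treewidth at most $k$. Then $\sum_m\beta_m\Prob(S_m=n)\to0$.
\end{lemma}
\begin{proof}
Fix $K$, and let $I$ be the set of integers $m$ with $|m-n/\mu|\le Kn^{2/3}$. We first show that
\begin{equation}\label{average}
\sum_{m\in I}\beta_m=o(n^{2/3}).
\end{equation}
Take a uniform rooted map with $N=\lfloor9n/\mu\rfloor$ edges. The dual of its medial graph is a uniform quadrangulation $Q$ with $N$ faces. Suppose that its core has $m\in I$ edges and treewidth at most $k$. By (G2), the medial graph of the core has a cut of size $O(k)$ whose two sides are connected and have at least $m/3$ vertices each. This cut is a simple cycle in the quadrangulation of the core, which is a subgraph of $Q$. Hence $Q$ has a simple cycle of length $O(k)$ with at least $N/30$ faces on each side, when $n$ is large.

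By Euler's formula, each side then contains at least $N/31$ vertices. By the second part of (E4), the probability that some set of $N/31$ vertices has diameter less than $\eta N^{1/4}$ is asymptotically as small as we wish, if $\eta$ is small. By the first part of (E4), the probability that such a cycle exists therefore tends to zero. By (E3), this probability is at least $cN^{-2/3}\sum_{m\in I}\beta_m$. This proves~\eqref{average}.

The local limit theorem for stable laws~\cite{GK} gives
\[
\Prob(S_m=n)=m^{-2/3}\Bigl(\rho\bigl((n-\mu m)m^{-2/3}\bigr)+o(1)\Bigr)
\]
uniformly for $m\in I$, where $\rho$ is a bounded continuous density. With~\eqref{average}, this shows that the terms with $m\in I$ contribute $o(1)$. It also shows that $\sum_{m\in I}\Prob(S_m=n)$ has a limit, which tends to $1/\mu$ as $K\to\infty$. By the renewal theorem, $\sum_m\Prob(S_m=n)\to1/\mu$. So the terms with $m\notin I$ contribute arbitrarily little when $K$ is large.
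\end{proof}

\begin{theorem}\label{typical}
Let $\varepsilon>0$ and $\omega(n)\to\infty$. The proportion of links $L\in\mathcal A_n$ that satisfy
\[
n^{1/4}/\omega(n)\le\tw(L)\le n^{1/4+\varepsilon}
\]
tends to one. The same holds for $\tw(M(L))$.
\end{theorem}
\begin{proof}
Since $\varepsilon$ and $\omega$ are arbitrary, it suffices to prove the statement for $\tw(G_L)$. By~\eqref{lowerA}, we may discard $o(\lambda^nn^{-7/2})$ links.

Suppose first that $\tw(G_L)>n^{1/4+\varepsilon}$. Some 3-connected component has the same treewidth, and its number $m$ of edges satisfies $n^{1/4}\le m\le n$. By (G3), its diameter exceeds $m^{1/4+\varepsilon/2}$ when $n$ is large. By (E1), (E5) and~\eqref{count}, there are $O(\lambda^n\exp(-n^{c/4}))$ such links. This proves the upper bound.

For the lower bound, let $k=n^{1/4}/\omega(n)$. Discard the links whose diagram is the union of two alternating tangles with at least $n/32$ crossings each. Their number is at most
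\[
2\sum_{n/32\le j\le31n/32}a_ja_{n-j}=O(\lambda^nn^{-4}).
\]
For any remaining link, direct each edge of the tree of Tutte's decomposition towards the side with more crossings, and take a sink. All the tangles substituted at this node have fewer than $n/32$ crossings. The node is not a cycle or a bundle, for then some consecutive tangles would together have between $n/32$ and $n/16$ crossings. So it is a 3-connected component. If $\tw(G_L)\le k$, this component has treewidth at most $k$, since it is a minor of $G_L$.

We apply~\eqref{count} to the 3-connected maps of treewidth at most $k$, with the restriction $\xi_i\le n/32$. For $m>n/(2\mu)$, (E1) gives
\[
b_m4^{-m}\le(\beta_m+o(1))\frac{q_m4^{-m}}{2m}=(\beta_m+o(1))\,O(n^{-7/2}).
\]
By Lemma~\ref{window} and the inequality $\sum_m\Prob(S_m=n)\le1$, these terms contribute $o(\lambda^nn^{-7/2})$.

For $m\le n/(2\mu)$, put $\theta=8n^{-1}\log n$. If $\xi\le n/32$, then $e^{\theta\xi}\le n^{1/4}$. Since $\mathbb E[\xi^2;\,\xi\le n/32]=O(n^{1/2})$, Taylor's formula gives
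\[
\mathbb E\bigl[e^{\theta\xi};\,\xi\le n/32\bigr]\le1+\theta\mu+O(\theta^2n^{3/4}).
\]
By Markov's inequality,
\[
\Prob\bigl(S_m=n,\ \max_{i\le m}\xi_i\le n/32\bigr)\le\exp\bigl(-\theta n+\theta\mu m+o(1)\bigr)=O(n^{-4}).
\]
As $\sum_mq_m4^{-m}$ is finite, these terms contribute $O(\lambda^nn^{-4})$. This completes the proof.
\end{proof}

\section{Open problems}\label{open}

Our results determine widths only up to constant factors, which we have not tried to optimise. They leave several questions open.

\begin{itemize}
\item What is the best constant in the comparison between $\tw(D)$ and $\tw(L)$? In particular, is the least carving width of a diagram of an alternating link always attained by an alternating diagram?

\item Theorem~\ref{typical} shows that alternating links of bounded treewidth are rare, but it does not count them. For fixed $k\ge3$, does the number of prime alternating links with $n$ crossings and treewidth at most $k$ have the asymptotic form $C_kn^{-5/2}\lambda_k^n$, like the link classes of~\cite{RTV}?

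\item Does Theorem~\ref{trunk} hold for all prime alternating diagrams? In our proof a single tetrahedron may receive a whole side of a 4-cycle. This is harmless for treewidth but not for cutwidth.

\item Can the tunnel number in Corollary~\ref{tunnel} be replaced by the rank of the link group?

\item Does every link $L$ have a minimal diagram whose treewidth is bounded by a function of $\tw(L)$?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{Agol} I. Agol. Lower bounds on volumes of hyperbolic Haken 3-manifolds. arXiv:math/9906182.
\bibitem{Aumann} R. J. Aumann. Asphericity of alternating knots. \emph{Ann. of Math.} 64 (1956).
\bibitem{BCW} D. Bachman, D. Cooper, M. E. White. Large embedded balls and Heegaard genus in negative curvature. \emph{Algebr. Geom. Topol.} 4 (2004).
\bibitem{BFSS} C. Banderier, P. Flajolet, G. Schaeffer, M. Soria. Random maps, coalescing saddles, singularity analysis, and Airy phenomena. \emph{Random Structures Algorithms} 19 (2001).
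\bibitem{BW} E. A. Bender, N. C. Wormald. Almost all convex polyhedra are asymmetric. \emph{Canad. J. Math.} 37 (1985).
\bibitem{Bienstock} D. Bienstock. On embedding graphs in trees. \emph{J. Combin. Theory Ser. B} 49 (1990).
\bibitem{BS} D. Bienstock, P. Seymour. Monotonicity in graph searching. \emph{J. Algorithms} 12 (1991).
\bibitem{BBFG} H. L. Bodlaender, B. Burton, F. V. Fomin, A. Grigoriev. Knot diagrams of treewidth two. \emph{Proc. WG} (2020).
\bibitem{Burton} B. A. Burton. The HOMFLY-PT polynomial is fixed-parameter tractable. \emph{Proc. SoCG} (2018).
\bibitem{CFGN} G. Chapuy, \'E. Fusy, O. Gim\'enez, M. Noy. On the diameter of random planar graphs. \emph{Combin. Probab. Comput.} 24 (2015).
\bibitem{CFI} I. Chatterji, T. Fern\'os, A. Iozzi. The median class and superrigidity of actions on CAT(0) cube complexes. \emph{J. Topol.} 9 (2016).
\bibitem{FKP} D. Futer, E. Kalfagianni, J. Purcell. \emph{Guts of Surfaces and the Colored Jones Polynomial}. Lecture Notes in Math. 2069, Springer, 2013.
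\bibitem{GGRW} J. Geelen, B. Gerards, N. Robertson, G. Whittle. Obstructions to branch-decomposition of matroids. \emph{J. Combin. Theory Ser. B} 96 (2006).
\bibitem{GK} B. V. Gnedenko, A. N. Kolmogorov. \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley, 1954.
\bibitem{Hatcher} A. Hatcher. On triangulations of surfaces. \emph{Topology Appl.} 40 (1991).
\bibitem{HS} K. Husz\'ar, J. Spreer. 3-manifold triangulations with small treewidth. \emph{Proc. SoCG} (2019).
\bibitem{HSW} K. Husz\'ar, J. Spreer, U. Wagner. On the treewidth of triangulated 3-manifolds. \emph{J. Comput. Geom.} 10 (2019).
\bibitem{Kindred} T. Kindred. Alternating links have representativity 2. \emph{Algebr. Geom. Topol.} 18 (2018).
\bibitem{Lackenby} M. Lackenby. The volume of hyperbolic alternating link complements. \emph{Proc. London Math. Soc.} 88 (2004).
\bibitem{LGM} J.-F. Le Gall, G. Miermont. Scaling limits of random trees and planar maps. \emph{Clay Math. Proc.} 15 (2012).
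\bibitem{LGP} J.-F. Le Gall, F. Paulin. Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere. \emph{Geom. Funct. Anal.} 18 (2008).
\bibitem{Lickorish} W. B. R. Lickorish. \emph{An Introduction to Knot Theory}. Springer, 1997.
\bibitem{LdM} C. Lunel, A. de Mesmay. A structural approach to tree decompositions of knots and spatial graphs. \emph{Proc. SoCG} (2023).
\bibitem{MM} J. A. Makowsky, J. P. Mari\~no. The parametrized complexity of knot polynomials. \emph{J. Comput. System Sci.} 67 (2003).
\bibitem{Menasco} W. Menasco. Polyhedra representation of link complements. \emph{Contemp. Math.} 20 (1983).
\bibitem{dMPSS} A. de Mesmay, J. Purcell, S. Schleimer, E. Sedgwick. On the tree-width of knot diagrams. \emph{J. Comput. Geom.} 10 (2019).
\bibitem{MS} N. Monod, Y. Shalom. Cocycle superrigidity and bounded cohomology for negatively curved spaces. \emph{J. Differential Geom.} 67 (2004).
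\bibitem{Ozawa10} M. Ozawa. Waist and trunk of knots. \emph{Geom. Dedicata} 149 (2010).
\bibitem{Ozawa11} M. Ozawa. Essential state surfaces for knots and links. \emph{J. Aust. Math. Soc.} 91 (2011).
\bibitem{RS3} N. Robertson, P. D. Seymour. Graph minors III. Planar tree-width. \emph{J. Combin. Theory Ser. B} 36 (1984).
\bibitem{RS10} N. Robertson, P. D. Seymour. Graph minors X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52 (1991).
\bibitem{RTV} J. Ru\'e, D. M. Thilikos, V. Velona. Structure and enumeration of $K_4$-minor-free links and link-diagrams. arXiv:1806.07855.
\bibitem{ST} P. D. Seymour, R. Thomas. Call routing and the ratcatcher. \emph{Combinatorica} 14 (1994).
\bibitem{SuT} C. Sundberg, M. Thistlethwaite. The rate of growth of the number of prime alternating links and tangles. \emph{Pacific J. Math.} 182 (1998).
\bibitem{Tutte} W. T. Tutte. A census of planar maps. \emph{Canad. J. Math.} 15 (1963).
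\end{thebibliography}

\end{document}
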